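\documentclass[aps,prl,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Small lattices of coupled maps reproduce exponentially long
records of the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a local record of an infinite deterministic coupled map
lattice has almost the same law as that of a short lattice with noise at
its two ends, for a time exponentially long in the size of the latter.
The result holds for sufficiently strongly mixing local maps and for every
strength of the diffusive coupling. Exponential convergence of densities,
correlations, spectra and prediction errors follows. When the coupling is
strong compared with the inverse slope of the map, no statistical test can
separate the two systems in that time even from infinitely precise data.
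At very weak coupling, by contrast, exact data can expose the boundary in
linear time. Maps with critical points, such as the logistic map, are not
covered by the theorems for diffusive coupling.
\end{abstract}

\pacs{05.45.Ra, 05.45.Jn, 05.45.Tp}
\maketitle

An experiment can decide between two models only if they assign noticeably
different probabilities to its outcome. This is a serious restriction when
one model is deterministic with very many variables and the other has a few
variables driven by noise. Embedding theory \cite{Takens} encourages the
view that the difficulty is a practical one, so that better instruments
would eventually uncover the hidden variables. The entropies of weakly
coupled maps support this view, since further degrees of freedom appear as
the resolution is refined \cite{Olbrich,Cencini}. It is also known that
chaotic systems can be imitated by Markov processes at any given resolution
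\cite{Ornstein}. Neither fact says how large a stochastic model must be to
pass every test on a record of given length.

For spatially extended systems a natural candidate was proposed by
Carretero-Gonz\'alez {\em et al.} \cite{source}, who cut a short piece out
of a lattice of logistic maps and fed its ends with white noise. They found
numerically that four statistics at its centre approach those of a large
lattice exponentially fast, and concluded that limited accuracy makes the
two impossible to tell apart. The aim of this letter is to prove a stronger
statement for a class of expanding maps. We bound the distance between the
laws of {\em entire records}, which controls all statistics at once. We do
so for all couplings, and we show that at strong coupling the conclusion
does not depend on limited accuracy at all.

The closest rigorous results concern invariant measures, their mixing
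properties and their finite-dimensional approximations at weak coupling
\cite{BS,BK,JP,KL}, or for strong but rare interactions \cite{KLcoll}.
Outside this regime there are examples of phase transitions
\cite{transitions} and results for two sites \cite{ZW}. We know of no
earlier bound for long records. At weak coupling we adapt the site-by-site
decomposition of Keller and Liverani \cite{KL}, adding the measuring device
to the dynamics. At strong coupling we use a different argument, which
follows the edge of the light cone. It owes its starting point to co-moving
frames \cite{DK} and to the triangular structure of permutive cellular
automata, used in \cite{MST} to couple automata with noise at every site.
Here there is no noise in the bulk.

We consider the lattice
\begin{equation}\label{cml}
x_i^{t+1}=(1-\eps)y_i^t+a\,(y_{i-1}^t+y_{i+1}^t),\qquad y_i^t=f(x_i^t),
\end{equation}
where $f:[0,1]\to[0,1]$, $\eps\in[0,1]$ and $a=\eps/2$. In the
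{\em infinite lattice} $i$ ranges over $\mathbb Z$. In the {\em truncated
lattice} (\ref{cml}) holds for $1\le i\le N$, and the inputs $x_0^t$ and
$x_{N+1}^t$ are independent random variables, uniform on $[0,1]$ unless
stated otherwise. Both lattices start at $t=0$ from independent uniform
values, independent of the inputs.

We observe an interval of sites $I\subset\{n+1,\dots,N-n\}$, so that $n$ is
the margin on either side, at the $T$ times $t_0\le t\le t_1=t_0+T-1$. Let
$\Delta$ be the total variation distance between the laws of this record in
the two lattices, that is, the largest difference between the probabilities
they give to one event. The two error probabilities of any test add up to at
least $1-\Delta$.

Functions on $[0,1]$ are extended by zero, and $\Var g$ denotes their
variation on the whole line. Thus $\sup|g|\le\frac12\Var g$, and the uniform
density has variation 2. We take $f$ nonsingular, with transfer operator
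$P$, and measure its mixing by a number $\eta$. Our standing assumption is
that there is a probability density $w$, with $W=\Var w<\infty$, such that
every $g$ of bounded variation satisfies
\begin{equation}\label{mix}
Pg=w\!\int\! g+\eta\,(\Var g)\,r,\qquad |r|\le w,\quad \Var r\le W,
\end{equation}
for some function $r$ depending on $g$. Note that $W\ge2$.

For example, let $f$ map each interval of a finite partition linearly onto
$[0,1]$, with slopes at least $\beta$ in modulus. Summing over the branches
shows that $v=Pg-\int g$ has variation at most $\beta^{-1}\Var g$ inside
$[0,1]$. Since $v$ has mean zero, the same quantity bounds $\sup|v|$ and
$|v(0)|+|v(1)|$. Hence (\ref{mix}) holds with
\begin{equation}\label{linear}
w=1,\qquad W=2,\qquad \eta=1/\beta .
\end{equation}
More generally, let $f_0$ be piecewise $C^2$ and expanding, with finitely
many branches and a unique invariant density $w$, which is mixing and
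bounded away from zero. Its transfer operator obeys
$\Var(P_0^mg-w\int g)\le C\lambda^m\Var g$ for some $\lambda<1$ \cite{HK}.
The iterate $f=f_0^m$ therefore satisfies (\ref{mix}) with $W$ fixed and
$\eta=O(\lambda^m)$.

We begin with exact observations.

\medskip\noindent{\bf Theorem 1.} {\em Suppose that
\[
\theta=4W\eta/\eps<\tfrac12,\qquad\text{and put}\quad q=\theta/(1-\theta)<1 .
\]
Each input may have any fixed density of variation at most $4W/\eps$. Up to
any finite time, the two lattices can be realised on one probability space
so that, at each time, their values on $I$ are identical with probability at
least $1-2q^n$. In particular, for exact records and all $t_0$ and $T$,}
\begin{equation}\label{exact}
\Delta\le 2\,T q^{\,n}.
\end{equation}

For the maps (\ref{linear}) the condition is $\eps\beta>16$, and
$q=8/(\eps\beta-8)$. With $\eps=0.8$ and $\beta=110$, for instance, $10^{18}$
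exact readings at the centre of 41 sites give $\Delta\le0.02$. The theorem
includes $\eps\ge\frac12$, where the Fourier multiplier $1-\eps+\eps\cos\phi$
of the coupling has a zero and the lattice is not an expanding system.

The proof starts with a fact about a single driven map. Let $\cal H$ be the
convex set of probability densities on $[0,1]$ with variation at most $2W$.
Call a density {\em good} if it equals $(1-\theta)w+\theta h$ with
$h\in\cal H$. Good densities belong to $\cal H$. If $g$ is a probability
density with $\Var g\le4W/\eps$, then (\ref{mix}) gives $Pg=w+\theta r$ with
$|r|\le w$, $\Var r\le W$ and $\int r=0$. So $Pg$ is good, with $h=w+r$. If
$Y$ has a density in $\cal H$ and $0\le c\le1-a$, then the density of $aY+c$
has variation at most $2W/a=4W/\eps$. Therefore
\begin{equation}\label{good}
Y\text{ has density in }{\cal H}\ \Rightarrow\ f(aY+c)\text{ has a good density.}
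\end{equation}

Now let $Y_{j+1}=f(aY_j+c_j)$ with prescribed $c_j\in[0,1-a]$, and let $Y_0$
have a good density. We define a random integer $K\ge0$ by splitting
\cite{split}. Suppose that, given $K\ge j$, the variable $Y_j$ has a good
density $\rho_j$. Using an independent coin, declare $K=j$ with probability
$(1-\theta)w(Y_j)/\rho_j(Y_j)$. Given $K>j$, the density of $Y_j$ lies in
$\cal H$, so that of $Y_{j+1}$ is good by (\ref{good}), and the construction
continues. It yields
\begin{equation}\label{split}
\Pr(K=j,\ Y_j\in B)=(1-\theta)\theta^j\int_B w .
\end{equation}
The right side does not involve the law of $Y_0$. Two such sequences with
the same $c_j$ can thus be given the same pair $(K,Y_K)$, everything else
being drawn from its conditional law. They then coincide for all $j\ge K$.

To apply this, list the lattice variables along the diagonals $t-i=d$ by
writing $Y_d(i)=y_i^{d+i}$. Equation (\ref{cml}) becomes
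\begin{equation}\label{diag}
\begin{split}
Y_d(i)&=f\bigl(aY_d(i-1)+c_d(i)\bigr),\\
c_d(i)&=(1-\eps)Y_{d-1}(i)+aY_{d-2}(i+1).
\end{split}
\end{equation}
Each diagonal is a single map driven by the two preceding diagonals. In a
truncated lattice it starts from an initial value or from a left input. This
starting value is independent of the right inputs and of all preceding
diagonals. Conditionally on these, (\ref{good}) shows that every $Y_d(i)$ to
the left of the right boundary has a good density.

Compare two truncated lattices with the same right boundary, one having its
left input at site 0 and the other at a site further left. Give them the
same right inputs and the same initial values at sites $i\ge1$. We construct
them one diagonal at a time, together with integers $u_d\ge0$ such that
\begin{equation}\label{front}
Y_d(i)=\tilde Y_d(i)\ \text{ for } i>u_d,\qquad u_{d-1}\le u_d+1 .
\end{equation}
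For $d<0$ the past light cones contain only shared data, and we take
$u_d=-d-1$.

Let $d\ge0$, and condition on everything constructed so far. By
(\ref{diag}) and (\ref{front}), $c_d(i)=\tilde c_d(i)$ for $i>u_{d-1}$. Both
diagonals start at a site $\le0$, so both have good densities at the site
$u_{d-1}$. We couple them from that site onwards by means of (\ref{split}).
If the construction runs into the right boundary, we continue both sequences
fictitiously with $c=0$; the true boundary values agree in any case. The
earlier part of each diagonal is drawn from its conditional law, so each
lattice keeps its correct distribution. The diagonals agree for
$i\ge u_{d-1}+K_d$, and (\ref{front}) holds with
\begin{equation}\label{queue}
u_d=\max(u_{d-1}+K_d-1,\,0).
\end{equation}
The conditional law of $K_d$ is always the geometric law in (\ref{split}),
so the $K_d$ are independent.

Equation (\ref{queue}) is Lindley's recursion for a queue \cite{Lindley}.
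The disagreement retreats by one site per diagonal and advances by $K_d$,
whose mean is $q<1$. Summing a geometric series gives
$\langle q^{1-K_d}\rangle=1$. We claim that
\begin{equation}\label{tail}
\Pr(u_d\ge m)\le q^m\qquad(d\ge-1,\ m\in\mathbb Z).
\end{equation}
This is trivial for $d=-1$ and for $m\le0$. For $m\ge1$, induction gives
$\Pr(u_{d-1}\ge m+1-K_d)\le q^m\langle q^{1-K_d}\rangle=q^m$.

Let $n\ge1$ and $t\ge1$, the other cases being trivial. The values $x_i^t$
with $i\ge n+1$ are determined by $y_j^{t-1}=Y_{t-1-j}(j)$ with $j\ge n$. If
$u_{t-1-n}<n$, then (\ref{front}) gives $u_{t-1-j}<j$ for all $j\ge n$, and
all these values agree. The event $u_{t-1-n}\ge n$ is impossible for
$t\le n$, and otherwise has probability at most $q^n$ by (\ref{tail}).

Up to time $t_1$, sites $1,\dots,N$ of the infinite lattice behave exactly
as in a truncated lattice with boundaries at $-t_1$ and $N+1+t_1$. Move the
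left boundary to 0 by the construction above. Then move the right boundary
to $N+1$ by its mirror image, which uses the right inputs as the source of
randomness. Joining the two couplings along their common lattice gives the
bound $2q^n$. Summing over the $T$ times gives (\ref{exact}), and Theorem~1
is proved.

Next we turn to arbitrary couplings. A {\em $k$-digit record} consists of
the first $k$ binary digits of $x_i^t$ for $i\in I$ and $t_0\le t<t_1$,
together with the exact values on $I$ at time $t_1$. For $k=0$ it is an
exact snapshot.

\medskip\noindent{\bf Theorem 2.} {\em Suppose that
$\kappa=72W\eta\le\frac12$. For every $\eps\in[0,1]$, all $t_0$ and $T$, and
$0\le k\le n$, the $k$-digit records satisfy}
\begin{equation}\label{digits}
\Delta\le 3W\,T\kappa^{\,n-k}.
\end{equation}

Thus each binary digit of resolution is offset by one more site on either
side. For the maps (\ref{linear}) the hypothesis is $\beta\ge288$. We have
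not optimised the constants.

If $\eps\ge\frac16$, then $\theta\le\kappa/3$ and $q\le\kappa$, so Theorem~1
applies. Assume from now on that $\eps<\frac16$. Join the sites
$-t_1,\dots,N+1+t_1$ into a ring, whose record has the same law as that of
the infinite lattice. The truncated lattice is obtained on this ring by
redrawing sites 0 and $N+1$ after each step.

We work with signed measures $\mu$ on the ring variables and the digits
recorded so far. Write $|\mu|$ for the total variation norm and
$D_i\mu=|\partial\mu/\partial x_i|$, the derivative being taken in the sense
of distributions on the whole space. Both include a sum over the recorded
digits. Put
\[
\|\mu\|=\max_i D_i\mu/\omega_i,\qquad
\omega_i=2^{\max(k-{\rm dist}(i,I),\,0)}.
\]
Before time $t_0$ we use $\omega_i=1$ instead; switching to the weights at
$t_0$ can only lower the norm. Since $\omega_0=1$, we always have
$|\mu|\le\frac12D_0\mu\le\frac12\|\mu\|$.

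Let $\Pi_p$ integrate out $x_p$ and replace it by a uniform variable. These
operators commute. They do not increase $D_i$ for $i\ne p$, and
$D_p\Pi_p\mu\le2|\mu|\le D_p\mu$, so $\|\Pi_p\mu\|\le\|\mu\|$. Call $\mu$
{\em centred at $p$} if $\Pi_p\mu=0$. This means that $\mu$ annihilates
every function that does not depend on $x_p$.

One time step of the ring is $M=AFO$. Here $O$ records the digits (it is
the identity before $t_0$), $F$ applies $f$ at every site, and $A$ is the
linear coupling. None of them increases $|\mu|$. We estimate their effect on
$\|\mu\|$ in turn.

Restricting a function $g$ to the intervals of length $2^{-k}$ gives pieces
whose variations add up to at most $2\Var g+2^{k+1}\int|g|$. Cutting in
other variables leaves $D_i$ unchanged. As $\omega_i=2^k$ on $I$,
\begin{equation}\label{O}
\|O\mu\|\le2\|\mu\|+2|\mu|\le3\|\mu\| .
\end{equation}

The chain rule gives $D_iA\mu\le\sum_j|(A^{-1})_{ji}|D_j\mu$. Neighbouring
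weights differ by at most a factor of 2. Expanding $A^{-1}$ in powers of the
off-diagonal part therefore gives
\begin{equation}\label{A}
\|A\mu\|\le(1-\eps-4a)^{-1}\|\mu\|\le2\|\mu\| .
\end{equation}

Finally, $F=\prod_iP_i$, where $P_i$ is $P$ acting on $x_i$. The factor
$P_i$ does not increase $D_j$ for $j\ne i$, and (\ref{mix}) gives
$D_iP_i\mu\le W(|\mu|+\eta D_i\mu)$. Hence
\begin{equation}\label{F}
\|F\mu\|\le W|\mu|+W\eta\|\mu\| .
\end{equation}
If $\mu$ is centred at $p$, then (\ref{mix}) also gives
$|P_p\mu|\le\eta D_p\mu$ and $D_pP_p\mu\le W\eta D_p\mu$. Applying $P_p$
first, we get $D_iF\mu\le W\eta(D_p\mu+D_i\mu)$ for all $i$. So
\begin{equation}\label{Fc}
\|F\mu\|\le2W\eta\|\mu\|\quad\text{if }\Pi_p\mu=0\text{ and }\omega_p=1 .
\end{equation}

Suppose that $\mu$ is centred at $p$, and that either the time is before
$t_0$ or ${\rm dist}(p,I)>k$. Then $O\mu$ is still centred at $p$, and
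(\ref{O}), (\ref{A}) and (\ref{Fc}) show that $\nu=M\mu$ satisfies
$\|\nu\|\le12W\eta\|\mu\|$. The variable $x_p$ influences only three sites in
one step, so $\Pi_{p-1}\Pi_p\Pi_{p+1}\nu=0$. Consequently
\begin{equation}\label{three}
\begin{split}
\nu={}&(1-\Pi_{p-1})\nu+(1-\Pi_p)\Pi_{p-1}\nu\\
&+(1-\Pi_{p+1})\Pi_p\Pi_{p-1}\nu .
\end{split}
\end{equation}
These three pieces are centred at $p-1$, $p$ and $p+1$, and their norms add
up to at most $6\|\nu\|\le\kappa\|\mu\|$.

The laws of the two lattices obey $\mu_{t+1}=M\mu_t$ and
$\tilde\mu_{t+1}=RM\tilde\mu_t$, with $R=\Pi_0\Pi_{N+1}$ and
$\mu_0=\tilde\mu_0$. By (\ref{O})--(\ref{F}),
$\|M\tilde\mu_t\|\le2W+6W\eta\|\tilde\mu_t\|$. Since $\|\mu_0\|\le2$ and
$W\eta\le1/144$, induction gives $\|M\tilde\mu_t\|\le3W$. The difference
$\tilde\mu_{t_1}-\mu_{t_1}$ is the sum over $1\le s\le t_1$ of the terms
$(R-1)M\tilde\mu_{s-1}$, each propagated by $M$ from time $s$ to $t_1$.
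Because
\[
R-1=(\Pi_0-1)\Pi_{N+1}+(\Pi_{N+1}-1),
\]
each term starts as two pieces, centred at 0 and $N+1$, of total norm at
most $12W$.

We split every piece by (\ref{three}) at every step. We stop splitting it at
the first time $t\ge t_0$ at which its centre is within distance $k$ of $I$.
A piece that has not stopped by time $t_1$ is centred outside $I$ and
contributes nothing to the law of the record. A piece that stops has taken
$j\ge n+1-k$ steps, and its total variation cannot grow afterwards. For each
of the $T$ stopping times and each $j$, the norms of such pieces add up to at
most $12W\kappa^j$. Since $\Delta$ is half a total variation norm, and
$|\cdot|\le\frac12\|\cdot\|$,
\[
\Delta\le\tfrac14\,T\sum_{j\ge n+1-k}12W\kappa^j\le3WT\kappa^{n-k}.
\]
This proves Theorem~2.

Both bounds are uniform in $t_0$, which allows us to pass to stationary
states.

\medskip\noindent{\bf Corollary.} {\em Under the hypothesis of either
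theorem, the law of every finite record of either lattice converges in total
variation as $t_0\to\infty$, and the corresponding bound holds for the
limits. Under the hypothesis of Theorem~1, the truncated lattice reaches the
same limit from every initial state.}
\medskip

In the setting of Theorem~1, take two copies of the truncated lattice with
arbitrary initial states and the same right inputs. Repeat the construction
(\ref{front})--(\ref{queue}) with $u_d=N$ for $d<0$. Since
$\langle K_d\rangle<1$, the front reaches 0 at an almost surely finite index
$\tau$, whose law does not depend on the initial states. After that we give
both copies the same left inputs, and by (\ref{diag}) their states coincide
for $t>\tau+N+1$. The truncated lattice is thus a uniformly ergodic Markov
chain.

In the remaining case $\eps<\frac16$, use the ring $0,\dots,N+1$ without
observations. The difference $\tilde\mu_1-\tilde\mu_0$ has zero mass, so it
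splits as in (\ref{three}) into $N+2$ centred pieces. The splitting estimate
also holds for $RM$, because $R$ commutes with each $\Pi_p$ and does not
increase the norm. Hence $|\tilde\mu_{t+1}-\tilde\mu_t|=O(\kappa^t)$, and
$\tilde\mu_t$ converges.

A finite record of the infinite lattice is a function of a snapshot on a
larger interval. The law of that snapshot is approximated arbitrarily well,
uniformly in time, by those of truncated lattices, each of which converges.
It therefore converges too, which proves the corollary. The limits define a
stationary law on orbits of the deterministic lattice, and this is what we
mean by the thermodynamic limit.

We can now recover the four comparisons made in \cite{source}, for every
$\eps\in[0,1]$, under the hypothesis of Theorem~2. At the central site
$n=\lfloor(N-1)/2\rfloor$, and the case $k=0$, $T=1$ gives for the
probability densities
\[
\int_0^1|\rho_\infty-\rho_N|\,dx\le6W\kappa^n .
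\]
Next, the periodogram $T^{-1}|\sum_tx_i^te^{{\rm i}\phi t}|^2$ lies in
$[0,T]$ and changes by at most $2^{1-k}T$ when the data are cut to $k$
digits. Taking $k=\lfloor n/2\rfloor$, the two mean power spectra differ by
$O(T^22^{-n/2})$, uniformly in the frequency $\phi$.

An exact record of duration $T\le n+1$ is a function of a snapshot with
margin $n-T+1$, so it satisfies $\Delta\le3W\kappa^{n-T+1}$. The moments
entering a given two-point correlation thus differ by $O(\kappa^n)$. So do
the normalised correlations, since the limiting site variable has a density
and hence a positive variance. Lastly, for any fixed spatio-temporal delay
embedding, the squared error of a predictor with values in $[0,1]$ is a
function of such a record with values in $[0,1]$. The mean square errors
differ by $O(\kappa^n)$ uniformly over all predictors, and so the optimal
errors do as well.

It remains to ask whether the restrictions in the theorems are real. Take
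$f(x)=\{\beta x\}$, where braces denote the fractional part and $\beta\ge2$
is an integer. With $\alpha=\eps\beta/2$ and $\gamma=\beta-2\alpha$,
\begin{equation}\label{saw}
y_i^{t+1}=\{\alpha y_{i-1}^t+\gamma y_i^t+\alpha y_{i+1}^t\}.
\end{equation}
Let $I=\{N-n-1,N-n\}$ be observed exactly.

Suppose first that $0<\eps\beta<2$, so that $\alpha<1$. Then (\ref{saw}) can
be solved for the right neighbour:
\[
\alpha y_{i+1}^t=\{y_i^{t+1}-\gamma y_i^t-\alpha y_{i-1}^t\}.
\]
Working outwards, the record determines $y_N$ and $y_{N+1}$ at $T-n-1$
consecutive times. It therefore determines $T-n-2$ values of
$\{y_{N+1}^{t+1}-\gamma y_{N+1}^t-\alpha y_N^t\}$. In the infinite lattice
these all lie below $\alpha$. In the truncated lattice they are independent
and uniform. Hence
\begin{equation}\label{detect}
\Delta\ge1-\alpha^{T-n-2}\qquad(T\ge n+2).
\end{equation}
Finite resolution is thus indispensable in Theorem~2, and the threshold
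$\eps\beta>16$ of Theorem~1 cannot be lowered below 2.

Suppose next that $\alpha>8$ is an integer, so that $\gamma$ is an integer
too and Theorem~1 holds with $q=4/(\alpha-4)$. Give the right input the
density $2x$, which the theorem allows. Multiply (\ref{saw}) by $\alpha^m$
and use induction on $m$. This shows that $\alpha^my_{N-n+m}^t$ is, modulo 1,
an integer combination of the values of $y$ observed at times
$t,\dots,t+m$, for $m\le n+1$. The record thus determines $T-n-1$ values of
$S^t=\sin(2\pi\alpha^{n+1}y_{N+1}^t)$.

In the infinite lattice, $y_{N+1}^t$ equals $\alpha^ty_{N+1+t}^0$ plus an
integer combination of initial values further left, modulo 1. The $S^t$ are
therefore independent with mean zero. In the truncated lattice they are
independent with mean
\[
\int_0^12x\sin(2\pi bx)\,dx=-\frac1{\pi b},\qquad b=\beta\alpha^{n+1}.
\]
So $\Delta\ge1/(2\pi b)$ as soon as $T\ge n+2$. Comparing the sample mean
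with $-1/(2\pi b)$ and using Chebyshev's inequality also gives
$\Delta\ge1-8\pi^2b^2/(T-n-1)$. For the class of inputs in Theorem~1, the
convergence can thus be no faster than exponential, $q$ cannot be replaced
by anything below $1/\alpha$, and an exponentially long record can suffice
to detect the boundary.

The proof of Theorem~1 used the form of the lattice only through
(\ref{good}) and the triangular structure (\ref{diag}). It applies equally
to the additively coupled lattice
\[
x_i^{t+1}=\{g(x_i^t)+\alpha(x_{i-1}^t-2x_i^t+x_{i+1}^t)\}
\]
with white inputs, any real $\alpha>8$ and {\em any} measurable on-site map
$g$. Indeed, the map along a diagonal is $x\mapsto\{\alpha x+c\}$, and the
estimate leading to (\ref{linear}) gives (\ref{good}) for this map with
$w=1$ and $\theta=4/\alpha$. Our results do not, however, cover the
diffusively coupled logistic lattice simulated in \cite{source}. Its critical
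point violates (\ref{mix}), and exponential convergence for that particular
model remains a numerical observation.

For the lattices treated here, the cost of imitating the thermodynamic limit
is now explicit. A record of length $T$ and resolution $2^{-k}$ is
reproduced, to within $\delta$ in total variation, by a noise-driven lattice
of $|I|+2k+O(\log(T/\delta))$ sites. At strong coupling the term $2k$
disappears. The comparison of (\ref{exact}) with (\ref{detect}) shows why.
When the map along the edge of the light cone is one-to-one, precise data can
be unwound site by site, as embedding theory suggests. When that map is
strongly mixing, the information about the boundary is lost before it reaches
the observer, and no improvement of the instrument can recover it.

\end{document}
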